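\documentclass{iopart}

\usepackage{latexsym,iopams}

\eqnobysec

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\uni}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Asymptotic symmetries on Killing horizons and discreteness of the anomaly of diffeomorphism invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the central terms of the asymptotic symmetries of a black hole horizon, which include independent reparametrizations of all the null generators, without choosing a Lagrangian. We first classify these central terms. It follows that the vanishing of the classical central charge, found by Koga for the Kerr--Newman black hole in the Einstein--Maxwell theory, holds in every local theory whose charges represent the same algebra. We then turn to quantum theory, where a central charge can be distributed over the cross-section of the horizon. We prove that unitarity and a short-distance spectrum condition force this distribution to be a sum of point masses, each of weight at least $1/2$, whether it is a number or a bounded central operator. This derives the discreteness of the central charge that has so far been postulated in the quantization of null surfaces. We also prove that the compactly supported reparametrizations act trivially away from the generators that carry the anomaly. On the Kerr--Newman horizon, with numerical central terms, only the two generators on the rotation axis can survive, and none survives if the black hole does not rotate. In particular, these reparametrizations cannot both be free of an anomaly and create distinct quantum states.
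\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

A black hole has a temperature and an entropy \cite{BCH,Hawking}, and both are determined by the geometry of its horizon. It is therefore tempting to look for the states counted by the entropy among the representations of a symmetry that every horizon possesses. The model for this approach is the B.T.Z. black hole, whose entropy follows from the central charge of the Virasoro algebras at infinity \cite{Strominger}. Attempts to move the argument to the horizon \cite{Carlip,Solodukhin} raise two questions: which anomalies the symmetries of a horizon can have, and whether these symmetries create any states.

Koga determined the regular vector fields that preserve the metric on a Killing horizon \cite{Koga01,KogaU,Koga}. Besides rotations, they contain an arbitrary reparametrization of each null generator. For the Kerr--Newman black hole in the four-dimensional Einstein--Maxwell theory, he computed the Poisson brackets of the charges and found no central charge \cite{Koga}. He proposed that the configurations related by these symmetries are the microscopic states of the black hole, and suggested that quantization may select a discrete subset of them. The classical charges on null boundaries have since been developed much further \cite{DGGP,CFP,Adami}, and there are general formulae that give the central terms once a Lagrangian and boundary conditions are chosen \cite{CS,DP}. Non-zero central charges have been obtained for rotating black holes \cite{GHSS,HHPS}, but from vector fields outside Koga's algebra.

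Much less is settled in quantum theory. In field theory the reparametrizations of the generators formally obey one Virasoro algebra per generator, with a divergent central term \cite{Wall,CTT,BBM}. Ciambelli, Freidel and Leigh found the same divergence in perturbative gravity on a null hypersurface \cite{CFL}. They postulated that the total central charge is finite in quantum gravity, and showed that this is achieved if the geometry is concentrated on finitely many generators, in units that they call embadons. A statistical argument in favor of this picture was given in \cite{KV}. A single generator has been quantized in detail by Freidel and Kirklin, who leave the passage to a full null surface open \cite{FK}. These works show that discreteness is sufficient for a finite anomaly. They do not exclude the apparently simpler possibility that quantum gravity replaces the divergence with a smooth density of central charge, of order one per Planck area, or removes it altogether while the symmetries still act.

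The purpose of this paper is to exclude both possibilities, using only the algebra, the positivity of the inner product, and a spectrum condition at short distances. The closest earlier result known to us is the localization theorem of Janssens and Neeb \cite{JN} for positive energy representations of gauge groups with a finite-dimensional semisimple structure group. The idea of testing a measure with characteristic functions, and deducing that it is atomic from a restriction on the allowed central charges, appears there, the restriction being the integrality of the level. Their theorem does not cover diffeomorphisms, whose central charge need not be an integer. We will use instead the gap found by Friedan, Qiu and Shenker \cite{FQS}, together with a scaling argument that requires neither a Hamiltonian nor a Killing vector. Localization at finitely many points is also known for irreducible highest weight modules of Virasoro current algebras with finite-dimensional weight spaces \cite{GLZ,Savage}. No finiteness of that kind is assumed here.

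We recall the algebra in section \ref{sec:horizon}. In section \ref{sec:central} we find all of its continuous central terms, which extends Koga's classical result to arbitrary Lagrangians. Section \ref{sec:quantum} contains the main results. We show there that the anomaly is carried by isolated generators, that the symmetries act on these generators only, and that on the Kerr--Newman horizon a numerical anomaly is confined to the rotation axis. Section \ref{sec:discussion} discusses the consequences and the limits of these results. We set $\hbar = 1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Horizon algebra}
\label{sec:horizon}

Let $H$ be a Killing horizon, located at $u = 0$ and generated by the Killing vector $\xi_{(h)}^a$. An asymptotic Killing vector is a smooth vector $\zeta^a$ such that ${\cal L}_{\zeta} g_{ab} = \Or(u)$ for every metric that agrees with the background on $H$. The vectors
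\begin{equation}
\zeta^a = \omega \, \xi_{(h)}^a + a^{(i)} \xi_{(i)}^a - \lambda \nabla^a \omega + \Or(u^2)
\label{eqn:AKV}
\end{equation}
have this property on any Killing horizon \cite{KogaU}, and there are no others on the Kerr--Newman horizon, extreme or not \cite{Koga}. Here $\omega$ is an arbitrary function, $a^{(i)}$ are constants, $\xi_{(i)}^a$ are the rotational Killing vectors, and $\lambda = \Or(u)$ satisfies $\nabla^a \lambda = \xi_{(h)}^a$ on $H$.

We identify two such vectors when they differ by $\Or(u^2)$. A vector (\ref{eqn:AKV}) is then determined by its restriction to $H$, and the restriction preserves Lie brackets because $\zeta^a$ is tangent to $H$. We write $H = I \times S$, where $x \in S$ labels the generators and the coordinate $v$ along them ranges over an open interval $I$, finite or infinite. The restriction is
\begin{equation}
\zeta = f(v,x) \, \partial_v + Y ,
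\end{equation}
where $f$ is an arbitrary smooth function and $Y$ is a rotation of $S$. We denote $f \partial_v$ simply by $f$, and $\partial_v$ acting on a function by a prime. The brackets are those of the rotations, together with
\begin{equation}
[f , g] = f g' - g f' , \qquad [Y , f] = Y f .
\label{eqn:Bracket}
\end{equation}

Only (\ref{eqn:Bracket}) will be used below. We can therefore let $S$ be any manifold without boundary, of any dimension and not necessarily compact, and let $Y$ range over any Lie algebra $\fk$ of smooth vector fields on $S$. The results then apply to any null hypersurface of the form $I \times S$, stationary or not. For the Kerr--Newman black hole, $S$ is a two-sphere, and $\fk$ is spanned by $\partial_\phi$ if the black hole rotates and is $so(3)$ if it does not.

We write $\fn$ for the algebra of all smooth $f$, with the topology of uniform convergence of all derivatives on compact sets. We write $\fn_c$ for the algebra of compactly supported $f$, with the usual topology of test functions. Adding $\fk$ gives
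\begin{equation}
\fg = \fn \rtimes \fk , \qquad \fg_c = \fn_c \rtimes \fk .
\end{equation}
The classical charges of \cite{Koga} are integrals over a cross-section of $H$ and are defined on all of $\fg$. In quantum theory we will ask only that $\fn_c$ or $\fg_c$ be represented, which is a weaker requirement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Central terms}
\label{sec:central}

By the Jacobi identity, a central term is a cocycle, that is, an antisymmetric bilinear form $K$ with
\begin{equation}
K([\zeta_1 , \zeta_2] , \zeta_3) = K(\zeta_1 , [\zeta_2 , \zeta_3]) - K(\zeta_2 , [\zeta_1 , \zeta_3]) .
\label{eqn:Cocycle}
\end{equation}
It is trivial if $K(\zeta_1 , \zeta_2) = B([\zeta_1 , \zeta_2])$ for a linear form $B$, since it is then absorbed by adding $B$ to the charges. We assume that $K(f,g)$ and $K(Y,f)$ are continuous in each function separately. The basic example is the Gelfand--Fuks cocycle \cite{GF} of each generator,
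\begin{equation}
G(f,g)(x) \equiv \frac{1}{24 \pi} \int f'''(v,x) \, g(v,x) \, dv ,
\label{eqn:GF}
\end{equation}
which is a test function on $S$ when $f , g \in \fn_c$. We now show that it accounts for every cocycle of $\fn_c$. The purely algebraic counterpart of this problem, for current algebras, was treated in \cite{Zusmanovich}; we give a direct derivation for smooth functions.

Let $K$ be a cocycle of $\fg_c$. If $f \in \fn_c$, and $\chi \in \fn_c$ equals $1$ near the support of $f$, then
\begin{equation}
2 f = [\chi , v f] - [v \chi , f] .
\label{eqn:Perfect}
\end{equation}
When $f$ and $g$ have disjoint supports, we can take the support of $\chi$ disjoint from that of $g$, and (\ref{eqn:Cocycle}) gives $K(f,g) = 0$. Hence $K$ is local. This allows us to define $K(p,g) \equiv K(\chi p , g)$ for $p \in \fn$ and $g \in \fn_c$, with any $\chi$ equal to $1$ near the support of $g$. The identity (\ref{eqn:Cocycle}) remains true for $\zeta_1 , \zeta_2 \in \fn$ and $\zeta_3 \in \fn_c$.

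We next use the subalgebra $sl(2)$ spanned by $1$, $v$ and $v^2$, as in the standard proof of Whitehead's lemma. The tensor
\begin{equation}
\sum_j p_j \otimes p^j \equiv v \otimes v - \frac{1}{2} \left( 1 \otimes v^2 + v^2 \otimes 1 \right)
\label{eqn:Casimir}
\end{equation}
is invariant under $sl(2)$, and (\ref{eqn:Bracket}) gives $\sum_j [p_j , [p^j , g]] = 2 g$ for every $g$. We define a distribution on $H$ by $B(g) \equiv \frac{1}{2} \sum_j K(p_j , [p^j , g])$. For $p \in sl(2)$, the Jacobi identity and (\ref{eqn:Cocycle}) yield
\begin{eqnarray}
2 B([p,g]) & = & \sum_j \Bigl\{ K(p_j , [[p^j , p] , g]) + K([p_j , p] , [p^j , g]) \Bigr\} \nonumber \\
& & + \sum_j K(p , [p_j , [p^j , g]]) .
\end{eqnarray}
The first sum vanishes by the invariance of (\ref{eqn:Casimir}), and the second is $2 K(p,g)$. We set $B = 0$ on $\fk$ and introduce the cocycle $\tilde{K}(\zeta_1 , \zeta_2) \equiv K(\zeta_1 , \zeta_2) - B([\zeta_1 , \zeta_2])$. It satisfies $\tilde{K}(p,g) = 0$, and therefore
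\begin{equation}
\tilde{K}([p,f] , g) + \tilde{K}(f , [p,g]) = 0 , \qquad p \in sl(2) .
\label{eqn:Invariance}
\end{equation}

Take $f = \rho(v) \, b_1(x)$ and $g = \sigma(v) \, b_2(x)$, with $b_1$ and $b_2$ fixed. By locality, $\tilde{K}(f,g)$ is given by a distribution on $I \times I$ supported on the diagonal. It is thus a locally finite sum $\sum_j U_j ( \rho^{(j)} \sigma )$, with uniquely determined distributions $U_j$ on $I$ (\cite{Hormander}, section 5.2). Equation (\ref{eqn:Invariance}) with $p = 1$ shows that each $U_j$ is constant, and with $p = v$ it gives $(j - 3) \, U_j = 0$. We obtain
\begin{equation}
\tilde{K}(\rho \, b_1 , \sigma \, b_2) = \gamma(b_1 , b_2) \, G(\rho , \sigma) ,
\label{eqn:Gamma}
\end{equation}
where $\gamma$ is symmetric. Let $\eta$ be a test function on $S$ equal to $1$ near the supports of $b_1$ and $b_2$. We apply (\ref{eqn:Cocycle}) to $\rho_1 b_1$, $\rho_2 b_2$ and $\rho_3 \eta$. Since $G$ is itself a cocycle, the result is
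\begin{equation}
\bigl\{ \gamma(b_1 b_2 , \eta) - \gamma(b_1 , b_2) \bigr\} \, G([\rho_1 , \rho_2] , \rho_3) = 0 .
\end{equation}
The last factor is not identically zero, because of (\ref{eqn:Perfect}). Hence $\gamma(b_1 , b_2) = C(b_1 b_2)$, where $C(b) \equiv \gamma(b , \eta)$ with $\eta = 1$ near the support of $b$. By locality this does not depend on $\eta$, and it defines a distribution on $S$. Sums of products $\rho \, b$ are dense in $\fn_c$, and so
\begin{equation}
K(f,g) = B([f,g]) + C\bigl( G(f,g) \bigr)
\label{eqn:GeneralK}
\end{equation}
for all $f , g \in \fn_c$. This decomposition is unique. Indeed $G$ vanishes on both pairs in (\ref{eqn:Perfect}), so that (\ref{eqn:GeneralK}) implies
\begin{equation}
2 B(f) = K(\chi , v f) - K(v \chi , f) ,
\label{eqn:BFormula}
\end{equation}
and $C$ is then fixed as well. We call $C$ the anomaly.

For a rotation $Y$, (\ref{eqn:Cocycle}) gives
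\begin{equation}
\tilde{K}(Y , [f,g]) = \tilde{K}(Y f , g) + \tilde{K}(f , Y g) = C\bigl( Y G(f,g) \bigr) .
\end{equation}
As functions of $f$ and $g$, the left-hand side has the form of the first term in (\ref{eqn:GeneralK}), and the right-hand side that of the second. By uniqueness both vanish, and thus
\begin{equation}
K(Y,f) = B(Y f) , \qquad C(Y b) = 0
\label{eqn:RotInv}
\end{equation}
for all test functions $f$ and $b$.

Suppose finally that $K$ is a continuous cocycle of the full algebra $\fg$. Since $\fn$ is a Fr\'echet space, $K(f,g)$ is jointly continuous. There is then a compact set $N \subset H$ such that $K(f,g) = 0$ whenever $f$ or $g$ vanishes near $N$. By (\ref{eqn:BFormula}), $B$ is supported in $N$. Since $I$ is open, we can choose $\rho$ and $\sigma$ in (\ref{eqn:Gamma}) with $G(\rho , \sigma) \neq 0$ and with supports disjoint from the projection of $N$ to $I$. This gives $C = 0$. The compactly supported distribution $B$ extends to $\fn$, in which $\fn_c$ is dense, and hence $\tilde{K}$ vanishes whenever one of its arguments lies in $\fn$.

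Therefore, \textit{every continuous central term of $\fg$ is the sum of a trivial one and a central term of $\fk$ alone.} On the Kerr--Newman horizon $\fk$ is one-dimensional or $so(3)$, neither of which has a non-trivial cocycle, and so \textit{every continuous central term is trivial.} A central term obtained from a local Lagrangian is an integral, over a compact cross-section, of finitely many derivatives of the two vectors, and is thus continuous. The vanishing central charge of \cite{Koga} consequently persists for any matter content and any higher curvature terms, whenever the charges represent $\fg$ up to constants.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unitary representations}
\label{sec:quantum}

\subsection{Operator formalism}

The charges of a quantum theory need not be continuous on $\fn$, as the stress tensor of a chiral conformal field theory shows. The anomaly $C$ may then be present, and the Jacobi identity of $\fn_c$ allows it to be any distribution. We now find which anomalies are compatible with unitarity.

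Let $\dom$ be a dense subspace of a Hilbert space. To each complex test function $f$ on $H$ we associate, linearly, an operator $T(f)$ that maps $\dom$ into itself. We make the following assumptions.
\begin{enumerate}
\item[(A)] For $\Phi , \Psi \in \dom$, the matrix element $\la \Phi , T(f) \Psi \ra$ is a distribution in $f$, and it equals $\la T(\bar{f}) \Phi , \Psi \ra$.
\item[(B)] $[T(f) , T(g)] = i \, T([f,g]) + i \, K(f,g)$, where $K(f,g)$ commutes with all the operators $T$.
\end{enumerate}
The central term may be a number or an operator. Rotations will not be needed until section \ref{sec:degeneracy}.

Each matrix element of $K$ is a continuous cocycle of $\fn_c$, and so has the form (\ref{eqn:GeneralK}). By (\ref{eqn:BFormula}) and (\ref{eqn:Gamma}), $B(f)$ and $C(b)$ are fixed finite combinations of values of $K$. They are therefore operators on $\dom$, symmetric for real arguments, which commute with all $T$ and with one another. From now on $T$ stands for $T + B$, so that
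\begin{equation}
[T(f) , T(g)] = i \, T([f,g]) + i \, C\bigl( G(f,g) \bigr) .
\label{eqn:Commutator}
\end{equation}
Finiteness of the anomaly is expressed as follows.
\begin{enumerate}
\item[(C)] Each $C(b)$ is a bounded operator.
\end{enumerate}
This is automatic when the central term is a number.

Two estimates will be used repeatedly. A matrix element of a product of $T$'s and $C$'s is continuous in each test function separately, by (A) and the invariance of $\dom$. It is then jointly continuous when the supports lie in fixed compact sets, since the test functions then range over Fr\'echet spaces. Applying this to a squared norm, we have
\begin{equation}
\| T(f_1) \cdots T(f_m) \Psi \| \leq \mathrm{const.} \prod_j \| f_j \|_{C^d} ,
\label{eqn:PolyBound}
\end{equation}
where the constant and the order $d$ depend on $\Psi$, $m$ and the compact set. The same bound holds if some factors are $C$'s. Secondly, for any such product $A$ and any $\Phi \in \dom$,
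\begin{equation}
\| A \Phi \|^2 \leq \| \Phi \| \, \| A^{\dagger} A \Phi \| .
\label{eqn:Interpolation}
\end{equation}

\subsection{Spectrum condition}

In the convention of (\ref{eqn:Commutator}), $T(e^{ikv} f)$ lowers the energy conjugate to $v$ by approximately $k$. Our last assumption says that a state is very unlikely to give up an arbitrarily large energy in a bounded region.
\begin{enumerate}
\item[(D)] For each test function $f$ and each $\Psi \in \dom$, the norm $\| T(e^{ikv} f) \Psi \|$ decreases rapidly, i.e., faster than any power of $k$, as $k \rightarrow + \infty$.
\end{enumerate}
This is the microlocal spectrum condition, which generalizes the Hadamard condition \cite{Radzikowski,BFK}, in the vector-valued form of \cite{SVW} and imposed in the direction $dv$ only. We need it for just one choice of the coordinate $v$. If it holds before the redefinition $T \rightarrow T + B$, it holds afterwards, by (\ref{eqn:BFormula}), (B), (\ref{eqn:PolyBound}) and (\ref{eqn:Interpolation}).

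We first extend (D) to products. Suppose that it holds for one vector $\Psi$. We claim that, for fixed $f_1 , \ldots , f_m$ and any $n$,
\begin{equation}
\| T(e^{i k_1 v} f_1) \cdots T(e^{i k_m v} f_m) \Psi \| \leq \mathrm{const.} \, (1 + k)^{-n} ,
\label{eqn:JointDecay}
\end{equation}
for all $k_1 , \ldots , k_m \geq 0$, where $k$ is the largest of them. The case $m = 1$ is the hypothesis. For $m > 1$, let $k_j = k$ and move the $j$th factor to the right end, by means of
\begin{equation}
[e^{i k_j v} f_j , e^{i k_l v} f_l] = e^{i (k_j + k_l) v} \bigl\{ i (k_l - k_j) f_j f_l + [f_j , f_l] \bigr\} .
\label{eqn:ModeBracket}
\end{equation}
Each commutator produces products of $m - 1$ factors, with coefficients $\Or(1 + k)$ and with a frequency $k_j + k_l \geq k$. These decrease rapidly by induction. It also produces a central term. The argument of $C$ in that term is a polynomial in $k_j$ whose coefficients are Fourier transforms of test functions at $k_j + k_l$. It decreases rapidly with all its derivatives on $S$, and so does the whole term, by (\ref{eqn:PolyBound}). What remains is $A \Phi$, where $\Phi = T(e^{ikv} f_j) \Psi$ and $A$ is the product of the other factors. In (\ref{eqn:Interpolation}), $\| \Phi \|$ decreases rapidly while $\| A^{\dagger} A \Phi \|$ grows at most polynomially. This proves (\ref{eqn:JointDecay}). Setting $k_2 = \cdots = k_m = 0$, we see that it suffices to check (D) on vectors that generate $\dom$.

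Condition (D) holds in the situations usually considered on a horizon. For ground states and thermal states this is known in general \cite{SV}, and the argument is short. Let $I = \mathbb{R}$, where $v$ may be an affine or a Killing parameter. Let $\dom$ be generated by a stationary vector $\Omega$, so that $e^{iPs} T(f) \Omega = T(f(\cdot - s)) \Omega$ for a self-adjoint $P$. Differentiating in $s$, we find
\begin{equation}
(P + k) \, T(e^{ikv} f) \Omega = i \, T(e^{ikv} f') \Omega .
\label{eqn:Resolvent}
\end{equation}
We iterate this $n$ times and use (\ref{eqn:PolyBound}). The component of $T(e^{ikv} f) \Omega$ in the spectral subspace $P \geq - k / 2$ is then $\Or(k^{d - n})$ for every $n$. The remaining component vanishes in a ground state. In a KMS state of inverse temperature $\beta > 0$, its squared norm is at most $e^{- \beta k / 2} \| T(e^{-ikv} \bar{f}) \Omega \|^2$, by detailed balance. Thus (D) holds at every temperature.

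Positivity of the null energy can replace the existence of $\Omega$. Let $P \geq 0$ be an operator on $\dom$ with $[P , T(f)] = i \, T(f')$, and suppose that the order $d$ in (\ref{eqn:PolyBound}) for $m = 1$ can be chosen independently of $\Psi$. Then (\ref{eqn:Resolvent}) holds for any $\Psi$ with the additional term $T(e^{ikv} f) P \Psi$ on the right. Iteration, with $\| (P + k) \Phi \| \geq k \| \Phi \|$, again gives (D).

\subsection{Scaling limit}

We now show that every state looks like a Virasoro vacuum at short distances along the generators. This is a scaling limit in the sense of \cite{FH}, taken in $v$ alone with the position on $S$ held fixed. The limit is determined by the commutators, much as ground states of loop algebras on the line are determined by their cocycle \cite{Tanimoto}.

We first describe the ordinary vacuum module in the coordinate $v$. The functions
\begin{equation}
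\ell_n(v) \equiv \frac{1}{2} (1 + i v)^{1 + n} (1 - i v)^{1 - n} , \qquad n \in \mathbb{Z} ,
\end{equation}
represent the vectors $e^{i n \vartheta} \partial_{\vartheta}$, where $v = \tan (\vartheta / 2)$. With the integral (\ref{eqn:GF}) taken over the real line, they satisfy
\begin{equation}
\fl
i \, [\ell_m , \ell_n] = (m - n) \, \ell_{m+n} , \qquad
i \, G(\ell_m , \ell_n) = \frac{1}{12} (m^3 - m) \, \delta_{m+n,0} .
\end{equation}
The Virasoro algebra with a real central charge $c$ is therefore
\begin{equation}
[L(r) , L(s)] = i \, L([r,s]) + i \, c \, G(r,s) ,
\label{eqn:Virasoro}
\end{equation}
for $r$ and $s$ in the span of the $\ell_n$. Its vacuum module $M_c$ is generated by a vector $| 0 \ra$ annihilated by $L(\ell_n)$ for $n \geq -1$. It carries a Hermitian form, possibly indefinite, with $\la 0 | 0 \ra = 1$ and $L(r)^{\dagger} = L(\bar{r})$.

Let $\fr_{\pm}$ be the span of $(1 \mp i v)^{-j}$, $j \geq 1$. The sum $\fr = \fr_+ \oplus \fr_-$ consists of the rational functions that vanish at infinity and have poles only at $\pm i$, and so it is closed under products and brackets. By partial fractions, the $\ell_n$ span $\fr_- \oplus sl(2) \oplus \fr_+$, and those with $n \geq -1$ span $sl(2) \oplus \fr_+$. Hence $L(r) | 0 \ra = 0$ for $r \in \fr_+$. By the Poincar\'e--Birkhoff--Witt theorem, $M_c$ is spanned by the vectors $L(r_1) \cdots L(r_n) | 0 \ra$ with $r_j \in \fr_-$.

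Returning to the horizon, we shift $v$ so that $0 \in I$. For $r \in \fr$, a test function $F$ on $H$, and $\ep > 0$, we define
\begin{equation}
T_{\ep}(r,F) \equiv T(r_{\ep} F) , \qquad r_{\ep}(v) \equiv \ep \, r(v / \ep) .
\end{equation}
From (\ref{eqn:Commutator}) we have the exact relation
\begin{eqnarray}
[T_{\ep}(r,F) , T_{\ep}(s,E)] & = & i \, T_{\ep}([r,s] , F E) + i \ep \, T_{\ep}(r s , [F,E]) \nonumber \\
& & + \, i \, C\bigl( G(r_{\ep} F , s_{\ep} E) \bigr) .
\label{eqn:ScaledComm}
\end{eqnarray}
Changing the integration variable to $v / \ep$ and using dominated convergence, we find that, as $\ep \rightarrow 0$,
\begin{equation}
G(r_{\ep} F , s_{\ep} E)(x) \rightarrow G(r,s) \, F(0,x) \, E(0,x)
\label{eqn:ScaledG}
\end{equation}
in the space of test functions on $S$.

Each $r \in \fr_+$ can be written as $\int_0^{\infty} \hat{r}(p) \, e^{ipv} dp$, where $\hat{r}$ is a polynomial times $e^{-p}$. Thus
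\begin{equation}
r_{\ep} F = \ep^2 \int_0^{\infty} \hat{r}(\ep k) \, e^{ikv} F \, dk ,
\end{equation}
and the integral converges as a test function. Since $\hat{r}$ is bounded, integration of (\ref{eqn:JointDecay}) over the frequencies gives
\begin{equation}
\| T_{\ep}(r_1 , F_1) \cdots T_{\ep}(r_m , F_m) \Psi \| = \Or(\ep^{2m}) , \qquad r_j \in \fr_+ .
\label{eqn:Annihilate}
\end{equation}

Now let $r_1 , \ldots , r_n \in \fr$ be arbitrary, and put $b_J(x) \equiv \prod_{j \in J} F_j(0,x)$ for the subsets $J \subset \{ 1 , \ldots , n \}$ with at least two elements. We claim that
\begin{equation}
\lim_{\ep \rightarrow 0} \la \Phi , T_{\ep}(r_1 , F_1) \cdots T_{\ep}(r_n , F_n) \Psi \ra
= \la \Phi , W\bigl( \{ C(b_J) \} \bigr) \Psi \ra
\label{eqn:Limit}
\end{equation}
for all $\Phi , \Psi \in \dom$. Here $W$ is a polynomial that depends only on the $r_j$, and it equals $\la 0 | L(r_1) \cdots L(r_n) | 0 \ra$ when all its variables are set to $c$.

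The proof is by induction on $n$, starting from $W = 1$ for $n = 0$. By linearity we may suppose that each $r_j$ lies in $\fr_+$ or in $\fr_-$. If all the factors from $\fr_-$ stand on the left, we move them onto $\Phi$, where they become factors from $\fr_+$. The limit is then zero by (\ref{eqn:Annihilate}), and the Virasoro expectation value is zero too. Any other order is reduced to this one by finitely many exchanges of adjacent factors. Each exchange produces the three terms of (\ref{eqn:ScaledComm}), all of which contain fewer than $n$ factors $T_{\ep}$. The first converges by induction. The second is $\ep$ times a convergent quantity and disappears. In the third we let $C$ act on $\Psi$. For each fixed $b$, the matrix element with $C(b) \Psi$ in place of $\Psi$ converges by induction, so these matrix elements form a convergent family of distributions in $b$. By the Banach--Steinhaus theorem we may insert the convergent test functions (\ref{eqn:ScaledG}). The two surviving terms are those of the recursion that computes the Virasoro expectation value from (\ref{eqn:Virasoro}), with each $c$ replaced by some $C(b_J)$. This proves (\ref{eqn:Limit}).

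\subsection{Discreteness}

Take a vector $w \in M_c$, written as a fixed polynomial in the $L(r)$, $r \in \fr_-$, acting on $| 0 \ra$. Let $b$ be a real test function on $S$, and choose a real $F$ with $F(0,x) = b(x)$. We replace each $L(r)$ in the polynomial by $T_{\ep}(r,F)$ and let the result act on $\Psi \in \dom$. The squared norm of this vector is non-negative, and its limit is given by (\ref{eqn:Limit}), where each $b_J$ is a power of $b$. We obtain the operator inequality
\begin{equation}
W_w \bigl( C(b^2) , C(b^3) , \ldots \bigr) \geq 0 ,
\label{eqn:Positivity}
\end{equation}
where the polynomial $W_w$ does not depend on $b$, and $W_w(c , c , \ldots) = \la w | w \ra$ in $M_c$ for every $c$.

By (C), the operators $C(b)$ and the identity generate a commutative $C^*$-algebra. Each of its characters assigns a number $\mu(b)$ to $C(b)$, and these functionals $\mu$ form the joint spectrum of $C$. They are the possible outcomes of a measurement of the anomaly. If the central term is a number there is only one of them, $\mu = C$. Characters preserve positivity, and hence each $\mu$ satisfies (\ref{eqn:Positivity}) with $\mu$ in place of $C$.

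The choice $w = L(r) | 0 \ra$ with $r = 4 / (1 + i v)$, for which $w = L(\ell_{-2}) | 0 \ra$, gives $\mu(b^2) / 2 \geq 0$. If $b \geq 0$ and $\eta = 1$ on its support, then $b + \delta \eta^2$ is the square of the test function $\eta \sqrt{b + \delta}$ for every $\delta > 0$. Hence $\mu(b) \geq 0$, and $\mu$ is a positive measure, finite on compact sets.

Let $X \subset S$ be compact. We choose test functions $0 \leq b_n \leq 1$, supported in a fixed compact set, that converge pointwise to the characteristic function of $X$. Then $\mu(b_n^j) \rightarrow \mu(X)$ for every $j \geq 1$, and (\ref{eqn:Positivity}) becomes
\begin{equation}
W_w \bigl( \mu(X) , \mu(X) , \ldots \bigr) \geq 0
\end{equation}
for all $w$. In other words, the form on $M_c$ is positive semi-definite for $c = \mu(X)$. The theorem of Friedan, Qiu and Shenker \cite{FQS} states that a highest weight module of the Virasoro algebra can have a positive semi-definite form only if $c = 0$ or $c$ belongs to
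\begin{equation}
\uni \equiv \Bigl\{ 1 - \frac{6}{m (m + 1)} \, : \, m = 3 , 4 , \ldots \Bigr\} \cup [1 , \infty) .
\end{equation}
The least element of $\uni$ is $1/2$. If $x$ is in the support of $\mu$, every small closed ball around $x$ has a positive measure, and hence a measure of at least $1/2$. Shrinking the ball, we get $\mu(\{ x \}) \geq 1/2$. A compact set $X$ therefore contains at most $2 \mu(X)$ points of the support.

We conclude that, \textit{under (A)--(D), every value of the anomaly has the form}
\begin{equation}
\mu = \sum_i c_i \, \delta_{x_i} , \qquad c_i \in \uni ,
\label{eqn:Atomic}
\end{equation}
\textit{where the points $x_i$ have no accumulation point in $S$.} If $S$ is compact and the total central charge is $c_{\rm tot}$, at most $2 c_{\rm tot}$ generators are anomalous. A non-zero smooth density of central charge is impossible, however large it may be.

\subsection{Localization}

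It remains to see how the symmetries act on the other generators. For the Virasoro algebra, Gomes \cite{Gomes} showed that a unitary highest weight representation with $c = 0$ is trivial, by comparing the states created by $L_{-2n}$ and $L_{-n}^2$ at large $n$. We have no highest weight vector, but (D) allows a local version of his argument.

Let $f$ be a real test function, and let $Z$ be the set of $x \in S$ such that $f$ vanishes on the whole generator through $x$. We define
\begin{equation}
b_f(x) \equiv \int f^2 \, dv , \qquad
\dom_f \equiv \{ \Psi \in \dom \, : \, C(b_f) \Psi = 0 \} .
\end{equation}
The space $\dom_f$ is invariant under all $T$. The spectral measure of $\Psi \in \dom_f$ is concentrated on those $\mu$ with $\mu(b_f) = 0$, which are supported in $Z$. Hence $C(b) \Psi = 0$ whenever $b$ vanishes on $Z$. We write $T_n(g) \equiv T(e^{inkv} g)$. If $g$ or $\tilde{g}$ vanishes on $I \times Z$, there is no central term on $\dom_f$, and (\ref{eqn:ModeBracket}) gives
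\begin{equation}
[T_m(g) , T_n(\tilde{g})] = (m - n) \, k \, T_{m+n}(g \tilde{g}) + i \, T_{m+n}([g , \tilde{g}]) .
\label{eqn:Modes}
\end{equation}
We work in $\dom_f$ and let $k \rightarrow \infty$. By (D) and (\ref{eqn:PolyBound}), a matrix element of a product between fixed vectors decreases rapidly if its rightmost factor has $n > 0$ or its leftmost factor has $n < 0$. In particular, for $n > 0$,
\begin{equation}
\la \Psi , T_n(g) \, T_{-n}(\tilde{g}) \Phi \ra = 2 n k \, \la \Psi , T(g \tilde{g}) \Phi \ra + \Or(1) .
\label{eqn:TwoPoint}
\end{equation}

We consider the two vectors $\Psi_1 \equiv T_{-2}(f^2) \Psi$ and $\Psi_2 \equiv T_{-1}(f)^2 \Psi$, and put $h \equiv \la \Psi , T(f^4) \Psi \ra$. From (\ref{eqn:Modes}) we have
\begin{eqnarray}
\fl
[T_2(f^2) , T_{-1}(f)] = 3 k \, T_1(f^3) - i \, T_1(f^2 f') , \\
\fl
[T_1(f) , T_{-1}(f)^2] = 2 k^2 \, T_{-1}(f^3) - 2 i k \, T_{-1}(f^2 f') + 4 k \, T_{-1}(f) \, T(f^2) .
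\end{eqnarray}
Together with (\ref{eqn:TwoPoint}), these give
\begin{equation}
\fl
\| \Psi_1 \|^2 = 4 k h + \Or(1) , \quad
\la \Psi_1 , \Psi_2 \ra = 6 k^2 h + \Or(k) , \quad
\| \Psi_2 \|^2 = 4 k^3 h + \Or(k^2) .
\end{equation}
The first equation requires $h \geq 0$, whereas
\begin{equation}
\| k \Psi_1 - \Psi_2 \|^2 = - 4 k^3 h + \Or(k^2)
\end{equation}
requires $h \leq 0$. Thus $h = 0$ for every $\Psi \in \dom_f$. By polarization and the invariance of $\dom_f$, we have $T(f^4) = 0$ on $\dom_f$.

To pass from $f^4$ to $f$, suppose that $g$ is real, vanishes on $I \times Z$, and satisfies $T(g^2) = 0$ on $\dom_f$. Then $[T_1(g) , T_{-1}(g)] = 2 k \, T(g^2) = 0$, so that $\| T_{-1}(g) \Psi \| = \| T_1(g) \Psi \|$, which decreases rapidly. Taking $\chi = 1$ near the support of $g$, we find from (\ref{eqn:TwoPoint}) that
\begin{equation}
2 k \, \la \Psi , T(g) \Psi \ra + \Or(1) = \la \Psi , T_1(\chi) \, T_{-1}(g) \Psi \ra \rightarrow 0 .
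\end{equation}
Hence $T(g) = 0$ on $\dom_f$. We apply this first to $g = f^2$ and then to $g = f$, and arrive at
\begin{equation}
C(b_f) \Psi = 0 \quad \Longrightarrow \quad T(f) \Psi = 0 .
\label{eqn:Localization}
\end{equation}
Therefore, \textit{under (A)--(D), a reparametrization annihilates every state that has no anomaly on the generators it moves. In particular, $C = 0$ implies $T = 0$.}

When the central term is a number, (\ref{eqn:Atomic}) and (\ref{eqn:Localization}) show that $T(f)$ depends only on the restrictions of $f$ to the generators through the points $x_i$. Not even the transverse derivatives of $f$ contribute. We choose test functions $\eta_i$ on $S$ with $\eta_i(x_j) = \delta_{ij}$ and define $T^{(i)}(\rho) \equiv T(\rho \, \eta_i)$. Then
\begin{equation}
T(f) = \sum_i T^{(i)} \bigl( f(\cdot , x_i) \bigr) ,
\label{eqn:Structure}
\end{equation}
and, by (\ref{eqn:Commutator}), \textit{the $T^{(i)}$ are mutually commuting chiral stress tensors with central charges $c_i$.}

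\subsection{Degeneracy}
\label{sec:degeneracy}

We now include the rotations. Suppose that all of $\fg_c$ is represented on $\dom$ by symmetric operators with numerical central terms, which is the quantum counterpart of the Poisson brackets algebra of \cite{Koga}, and that (A) and (D) hold. Then (\ref{eqn:RotInv}) and (\ref{eqn:Atomic}) give $\sum_i c_i \, (Y b)(x_i) = 0$ for all $b$. Since the points are isolated, we can test them one at a time, and so
\begin{equation}
Y(x_i) = 0 \qquad \mbox{for all $Y \in \fk$ and all $i$.}
\end{equation}
The axial Killing vector of a rotating Kerr--Newman black hole vanishes on $S$ only at the two poles $x_{\pm}$. \textit{On a rotating Kerr--Newman horizon we thus have}
\begin{equation}
\fl
C = c_+ \delta_{x_+} + c_- \delta_{x_-} , \qquad
T(f) = T^{(+)} \bigl( f(\cdot , x_+) \bigr) + T^{(-)} \bigl( f(\cdot , x_-) \bigr) ,
\label{eqn:KN}
\end{equation}
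\textit{where $c_{\pm} \in \uni \cup \{ 0 \}$, and $T^{(\pm)}$ vanishes if $c_{\pm}$ does.} The vectors of $so(3)$ have no common zero. Hence, \textit{on a Schwarzschild or Reissner--Nordstr\"om horizon, $C = 0$ and $T = 0$.} The same is true on any horizon if $\fk$ contains all the vector fields on $S$ and $\dim S \geq 1$.

The configurations proposed as microscopic states in \cite{Koga} are obtained from the Killing horizon by the transformations $f \partial_v$, and the absence of an anomaly was taken there as support for the proposal. We see that the two properties conflict in a quantum theory of the kind considered here. Without an anomaly, every compactly supported transformation leaves each state unchanged up to a phase. With a numerical anomaly, two such transformations act identically as soon as they agree on the rotation axis.

We finally check that these restrictions cannot be sharpened. For every $c \in \uni$ the irreducible vacuum module is unitary \cite{GKO}. It defines a stress tensor smeared with smooth functions \cite{GW}, whose vacuum is a ground state for translations. Tensor products of these, taken with respect to the vacua, realize every measure (\ref{eqn:Atomic}) through (\ref{eqn:Structure}). They realize (\ref{eqn:KN}) with $\partial_{\phi}$ represented by zero, because $\partial_{\phi} f$ vanishes at the poles.

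An operator-valued anomaly can avoid the axis and be covariant under all diffeomorphisms of $S$, in the spirit of the molecular geometry of \cite{CFL}. We take half-densities on $S^n$ with values in the tensor product of $n$ vacuum modules, and let $T(f)$ act at the point $(x_1 , \ldots , x_n)$ by (\ref{eqn:Structure}). The space $\dom$ is generated from compactly supported smooth half-densities times the vacuum. These vectors are ground states, and $C(b)$ is multiplication by $\sum_i c_i \, b(x_i)$, so that (A)--(D) hold. A vector field $Y$ is represented by $i$ times the Lie derivative along $Y$ acting on all the $x_i$, and its commutator with $T(f)$ is $i \, T(Y f)$. In this example the expectation value of $C$ is a smooth density, while each of its measured values is discrete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussion}
\label{sec:discussion}

We began by classifying the continuous central terms of the asymptotic symmetries of a horizon. The full algebra has none beyond those of the rotations, and hence the result of \cite{Koga} does not depend on the Einstein--Maxwell Lagrangian or on the field equations. The compactly supported reparametrizations admit exactly one kind of anomaly, a Virasoro central charge distributed over the cross-section.

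We then showed that unitarity and the spectrum condition reduce a finite anomaly to the discrete form (\ref{eqn:Atomic}), and that the reparametrizations act only where the anomaly is present. Thus the concentration of the central charge on isolated generators, introduced in \cite{CFL} as a way to make it finite, is the only way under (A)--(D). The same result gives a reason for the divergence met in field theory \cite{Wall,CTT,BBM} that does not rely on free fields or on perturbation theory. Operators that satisfy (A), (B) and (D) with a finite numerical central term cannot act non-trivially on a continuum of generators.

The assumptions mark the possible ways around these conclusions. The spectrum condition cannot be dropped, since the operators $i (f \partial_v + f' / 2)$ on $L^2(H)$ form a non-trivial representation with $C = 0$. Positivity of the inner product is used throughout. Our results thus concern symmetries acting on a physical Hilbert space, such as the reorientations of \cite{FK}, and not constraints acting on an indefinite kinematical space. We have not treated Schwinger terms that fail to be central, unbounded anomalies other than direct sums of bounded ones, or charges that depend only on the behavior of $f$ at the ends of the generators. The argument also needs arbitrary dependence of $f$ on $v$. It places no restriction on the smaller algebra of \cite{CFP}, where $f$ is at most linear in an affine parameter, and such functions do act on a continuum of generators in field theory \cite{CTT}.

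We have not derived the entropy of a black hole, and what we have shown to be discrete is the central charge, not the area. If a theory of gravity makes the two proportional, as the arguments of \cite{Carlip,Solodukhin} suggest, the bound $c_i \geq 1/2$ becomes a lower bound on the area carried by one generator. Since a numerical anomaly on the Kerr--Newman horizon is confined to the axis, the positions of these generators would then have to be quantum variables. Whether the gravitational constraints impose such a proportionality is left for future work.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
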